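# Two-sided moment and tail estimates for polynomials in the Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak, Kotowski, Polaczyk and Strzelecki proved a Gaussian-type upper tail bound for polynomials in an Ising model satisfying Dobrushin's condition with a bounded external field. We determine all moments of order $p\ge2$ of every such polynomial, up to constants independent of $p$ and of the dimension. The external field may be arbitrary, and for lattice ferromagnets the result holds at every temperature above the critical one. For nondegenerate spins we also obtain matching upper and lower tail bounds, which cover high-temperature spin glasses. Finally, we prove a Pisier-type inequality that those authors left open.

## 1. Introduction

Let $X$ have law $\mu$ on $\{-1,1\}^n$. We identify a function $f$ on the cube with its multilinear extension to $\mathbb R^n$ and put
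$$A_k=\mathbb E\nabla^kf(X).$$
We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $x^i$ for $x$ with its $i$-th sign flipped, and $\varepsilon$ for a vector of independent uniform signs, independent of everything else.

An *Ising model* is a measure $\mu(x)\propto\exp(\frac12\langle Jx,x\rangle+\langle h,x\rangle)$, where $J$ is symmetric with zero diagonal. Its *width* $w(J)=\max_i\sum_j|J_{ij}|$ bounds the operator norm $\|J\|$.

### Previous results

The main theorem of [1], in its moment form, says that if $w(J)\le1-\rho$ and $|h|_\infty\le\alpha$, then for $\deg f\le d$ and $p\ge2$,
$$\|f(X)-\mathbb Ef(X)\|_p\le C_{d,\rho,\alpha}\sum_{k=1}^d\sum_{\mathcal I}p^{|\mathcal I|/2}\|A_k\|_{\mathcal I}.\tag{1}$$
Here $\mathcal I$ runs over the partitions of $\{1,\dots,k\}$, and $\|\cdot\|_{\mathcal I}$ are Latała's Gaussian norms [19].

Adamczak, Polaczyk and Strzelecki [3] showed that a modified log-Sobolev inequality suffices for bounds of this form. That inequality is now known, for all external fields, under a spectral condition on $J$ [6, 11] and for the Sherrington–Kirkpatrick (SK) model with $\beta<1/2$ [23]. To my knowledge, (1) under this hypothesis is the best general bound of its kind.

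It is not sharp. For $h=0$, $f=x_1(x_2+\dots+x_n)$ and $p\le n$, it gives $p\sqrt n$, whereas Theorem 2 below shows that the true order is $\sqrt{pn}$.

For *independent* uniform signs, sharp estimates are due to Hitczenko for $d=1$ [16], Latała for $d=2$ [18], Adamczak and Latała for $d=3$ [2], and recently Meller for all $d$ [20]. For dependent spins, [1, Section 5] proves upper bounds of this Rademacher type for linear forms and nonnegative definite quadratic forms, and conjectures that definiteness is unnecessary.

### The hypothesis

We say that $\mu$ satisfies $\mathrm{HT}(K)$ if **at least one** of the following holds.

- **(A)** For every $y\in\mathbb R^n$, the measure $\mu_y(x)\propto e^{\langle y,x\rangle}\mu(x)$ has covariance matrix at most $KI$.
- **(B)** For every $g$, $\ \operatorname{Ent}_\mu(e^g)\le K\sum_i\mathbb E\operatorname{Cov}\big(e^{g(X)},g(X)\mid X_j,\ j\ne i\big)$.

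Condition (B) is the modified log-Sobolev inequality for Glauber dynamics. It follows from the approximate tensorization of entropy used in [1]. The following Ising models satisfy $\mathrm{HT}(K)$ for **every** field $h$.

1. *Dobrushin's condition* $w(J)\le1-\rho$. Föllmer's estimate [15] bounds $|\operatorname{Cov}(X_i,X_j)|$ by the $(i,j)$ entry of $\sum_{k\ge0}\bar J^k$, where $\bar J=(|J_{ij}|)$. So (A) holds with $K=1/\rho$.
2. *The spectral condition* $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\rho$. The Poincaré inequality of [14], applied to linear functions, gives (A) with $K=1/\rho$.
3. *Ferromagnets with bounded susceptibility.* By the FKG inequality and [13], $0\le\operatorname{Cov}(X_i,X_j)\le\mathbb E_{h=0}X_iX_j$. So (A) holds with $K=\max_i\sum_j\mathbb E_{h=0}X_iX_j$. By [5], this covers the nearest-neighbour model on finite subsets of $\mathbb Z^m$ for every $\beta<\beta_c$.
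4. *The SK model with $\beta<1/2$.* With probability tending to one, $\|J\|$ is bounded and (B) holds [23].

### New results

Define
$$\tilde f(z)=\sum_{k\ge1}\frac{\langle A_k,z^{\otimes k}\rangle}{k!}=\sum_{S\ne\emptyset}\mathbb E[\partial_Sf(X)]\prod_{i\in S}z_i .$$
No constant below depends on $n$, $p$, $h$ or $f$.

**Theorem 1 (arbitrary external field).** Let $\mu$ be an Ising model satisfying $\mathrm{HT}(K)$ and $w(J)\le L$. Let $\xi_1,\dots,\xi_n$ be *independent*, with $\xi_i$ distributed as $X_i-\mathbb EX_i$. There is $C=C(K,L,d)$ such that for $\deg f\le d$ and $p\ge2$,
$$C^{-1}\|\tilde f(\xi)\|_p\le\|f(X)-\mathbb Ef(X)\|_p\le C\|\tilde f(\xi)\|_p .$$

**Theorem 2 (comparison with uniform signs).** Let $\deg f\le d$, $p\ge2$ and $t>0$.

(i) If $\mu$ is any measure satisfying $\mathrm{HT}(K)$, then with $C=C(K,d)$,
$$\|f(X)-\mathbb Ef(X)\|_p\le C\|\tilde f(\varepsilon)\|_p,\qquad \mathbb P(|f(X)-\mathbb Ef(X)|>Ct)\le C\,\mathbb P(|\tilde f(\varepsilon)|>t).$$

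(ii) If moreover $\mu$ is an Ising model with $\|J\|\le L$ and $\min_i\operatorname{Var}X_i\ge v>0$, then with $C=C(K,L,v,d)$,
$$\|\tilde f(\varepsilon)\|_p\le C\|f(X)-\mathbb Ef(X)\|_p,\qquad \mathbb P(|\tilde f(\varepsilon)|>Ct)\le C\,\mathbb P(|f(X)-\mathbb Ef(X)|>t).$$

**Theorem 3 (no restriction on the degree).** Let $\mu$ be an Ising model satisfying $\mathrm{HT}(K)$ and $\|J\|\le L$. For every $f$ and $p\ge2$,
$$\|f(X)-\mathbb Ef(X)\|_p\le C(K,L)\,\|\langle\nabla f(X),\varepsilon\rangle\|_p .$$

All three theorems apply under the assumptions of [1], where $\operatorname{Var}X_i\ge\cosh^{-2}(1+\alpha)$. By [16], $\|\langle a,\varepsilon\rangle\|_p$ is equivalent to the norm $\|a\|_{\{1\},p}$ of [1]. Theorem 3 therefore answers the question in [1, Section 5.2].

Theorem 2 can be made explicit. Take a $k$-tensor $A$, a partition $\mathcal I$ of $\{1,\dots,k\}$, and a choice $s=(s_I)_{I\in\mathcal I}$ of elements $s_I\in I$. Put
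$$\|A\|_{\mathcal I,s,p}=\sup\sum_{\mathbf i}a_{\mathbf i}\prod_{I\in\mathcal I}x^I_{\mathbf i_I}.$$
The supremum is over tensors $x^I$ such that $|x^I|\le\sqrt p$ and every slice of $x^I$ obtained by fixing $i_{s_I}$ has Euclidean norm at most $1$. The results of [2] for $k\le3$ and [20] for all $k$ state that, for independent copies $\varepsilon^j$ of $\varepsilon$ and $p\ge2$,
$$\|\langle A,\varepsilon^1\otimes\dots\otimes\varepsilon^k\rangle\|_p\asymp_k\sum_{\mathcal I,s}\|A\|_{\mathcal I,s,p}.\tag{2}$$
We use (2) only in the next corollary.

**Corollary 4.** Let $\mathcal M_p=\sum_{k=1}^d\sum_{\mathcal I,s}\|A_k\|_{\mathcal I,s,p}$. Under the assumptions of Theorem 2(ii), for $p\ge2$ we have $\|f(X)-\mathbb Ef(X)\|_p\asymp\mathcal M_p$ and
$$\mathbb P(|f(X)-\mathbb Ef(X)|>C\mathcal M_p)\le e^{-p},\qquad \mathbb P(|f(X)-\mathbb Ef(X)|\ge\mathcal M_p/C)\ge e^{-Cp}.$$
The upper bounds require only $\mathrm{HT}(K)$.

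Dropping the slice constraints gives back (1). The case $d=2$ proves the conjecture of [1] on indefinite quadratic forms for all $\pm1$-valued vectors with approximate tensorization.

**On the assumptions.** For lattice ferromagnets the range $\beta<\beta_c$ is optimal. Indeed, the case $d=1$, $p=2$ forces a bounded covariance matrix, which fails on large boxes with zero field and free boundary when $\beta\ge\beta_c$. Theorem 2(ii) needs the variance bound, as $f=x_i$ shows. The lower bounds need some bound on $J$, as one sees from $n=2$, $h=0$, $f=x_1+x_2$ and $J_{12}\to-\infty$. When both the width is unbounded and the marginals degenerate, we prove only upper bounds.

**Method.** An Ising measure is a mixture of product measures through the Hubbard–Stratonovich transform. This was used for log-Sobolev inequalities in [7, 8] and for learning problems in [10]. Our main new step, Proposition 8, shows that for every function and uniformly in $p$, the $L^p$ fluctuation *between* the components is controlled by the fluctuation *within* them.

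## 2. Tools

### Independent variables

Let $\zeta$ have independent, centered, bounded coordinates, and let $\zeta^1,\zeta^2,\dots$ be independent copies. For a $k$-tensor $A$ put
$$\|A\|_{\zeta,p}=\|\langle A,\zeta^1\otimes\dots\otimes\zeta^k\rangle\|_p,$$
which means $|A|$ if $k=0$. For multilinear $Q$ of degree at most $d$,
$$\|Q(\zeta)\|_p\asymp_d\sum_{k=0}^d\|\nabla^kQ(0)\|_{\zeta,p}.\tag{3}$$
This is classical. Resampling each coordinate with probability $1-r$ shows that $\|Q(r\zeta)\|_p\le\|Q(\zeta)\|_p$ for $r\in[0,1]$. Polynomial interpolation in $r$ then bounds each homogeneous part, and each part is equivalent to its decoupled version by [12, Theorem 3.1.1].

In particular, $\|\tilde f(\zeta)\|_p\asymp_d\sum_{k\ge1}\|A_k\|_{\zeta,p}$. Applying (3) conditionally on $\zeta^1$ to $\langle\nabla Q,\zeta^1\rangle$ also gives
$$\|Q(\zeta)-Q(0)\|_p\asymp_d\|\langle\nabla Q(\zeta),\zeta^1\rangle\|_p.\tag{4}$$

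We use two more standard facts. With $\circ$ denoting the entrywise product, the contraction principle gives
$$\|(u^1\otimes\dots\otimes u^k)\circ A\|_{\varepsilon,p}\le\|A\|_{\varepsilon,p}\quad\text{if all }|u^j|_\infty\le1.\tag{5}$$
Bonami's inequality gives, for $\deg Q\le d$ and $p\ge2$,
$$\|Q(\varepsilon)\|_{2p}\le3^{d/2}\|Q(\varepsilon)\|_p,\qquad\|Q(\varepsilon)\|_2\le3^d\|Q(\varepsilon)\|_1.\tag{6}$$

### Gaussian smoothing

A random vector $Y$ satisfies $\mathrm{LSI}(\kappa)$ if $\operatorname{Ent}H(Y)^2\le2\kappa\,\mathbb E|\nabla H(Y)|^2$ for all smooth bounded $H$ with bounded gradient. This implies the Poincaré inequality $\operatorname{Var}H(Y)\le\kappa\,\mathbb E|\nabla H(Y)|^2$. The constants add under independent sums, and an $a$-Lipschitz map multiplies them by at most $a^2$.

Let $G$ be a standard Gaussian vector independent of $X$. Part (A) of the next lemma is a version of a known principle (compare [8, 11]).

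**Lemma 5.** Under $\mathrm{HT}(K)$, for each $\sigma>0$ the vector $X+\sigma G$ satisfies $\mathrm{LSI}(\kappa)$ with $\kappa=\kappa(K,\sigma)$.

*Proof under (A).* Let $Y_t=tX+B_t$, with $B$ an independent Brownian motion, and let $T=\sigma^{-2}$. Given $(Y_s)_{s\le t}$, the law of $X$ is $\mu_{Y_t}$. By the innovation theorem,
$$dY_t=m(Y_t)\,dt+d\widetilde B_t,$$
where $\widetilde B$ is a Brownian motion and $m(y)$ is the mean of $\mu_y$. Since $\nabla m(y)=\operatorname{Cov}(\mu_y)$, the drift is $K$-Lipschitz.

The $N$-step Euler approximation of $Y_T$ is a function of $N$ independent standard Gaussian vectors. Its Lipschitz constant is at most $(1+KT/N)^N\sqrt{T/N}\sqrt N\le e^{KT}\sqrt T$, so it satisfies $\mathrm{LSI}(Te^{2KT})$. Let $N\to\infty$, and note that $Y_T/T$ has the law of $X+\sigma G$.

*Proof under (B).* For $a\ge b$ we have $(e^a-e^b)(a-b)\le e^a(a-b)^2$. Hence (B) implies
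$$\operatorname{Ent}_\mu(e^g)\le K\,\mathbb E\Big[e^{g(X)}\sum_i(g(X)-g(X^i))_+^2\Big].\tag{7}$$
We may assume $\inf H>0$. Put
$$\gamma_x=N(x,\sigma^2I),\qquad e^{g(x)}=\int H^2d\gamma_x,\qquad d\nu_x=e^{-g(x)}H^2d\gamma_x.$$
Fix $x$, and let $D_i$ be the relative entropy of the $i$-th marginal of $\nu_x$ with respect to that of $\gamma_x$. Since $\gamma_x$ is a product measure,
$$\sum_iD_i\le e^{-g(x)}\operatorname{Ent}_{\gamma_x}(H^2).$$

The density $\Gamma_i=d\gamma_{x^i}/d\gamma_x$ depends only on coordinate $i$. It equals $e^{a\omega-a^2/2}$, where $a=2/\sigma$ and $\omega$ is standard normal under $\gamma_x$. Also $g(x)-g(x^i)=-\log\mathbb E_{\nu_x}\Gamma_i$.

For $\lambda\ge0$, the inequality $e^{-u}\le1-u+u^2/2$ for $u\ge0$ gives $\log\mathbb E_{\gamma_x}e^{\lambda(1-\Gamma_i)}\le\lambda^2e^{a^2}/2$. The variational formula for entropy therefore yields
$$\mathbb E_{\nu_x}(1-\Gamma_i)\le\sqrt{2e^{a^2}D_i},\qquad \mathbb E_{\nu_x}(-\omega)\le\sqrt{2D_i}.$$
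If $2e^{a^2}D_i\le1/4$, the first bound gives $g(x)-g(x^i)\le C_\sigma\sqrt{D_i}$. Otherwise, Jensen's inequality and the second bound give
$$g(x)-g(x^i)\le a^2/2+a\sqrt{2D_i}\le C_\sigma\sqrt{D_i}.$$

By (7), $\operatorname{Ent}_\mu(e^g)\le KC_\sigma^2\,\mathbb E\operatorname{Ent}_{\gamma_X}(H^2)$. The chain rule and the Gaussian log-Sobolev inequality now give
$$\operatorname{Ent}H(X+\sigma G)^2=\operatorname{Ent}_\mu(e^g)+\mathbb E\operatorname{Ent}_{\gamma_X}(H^2)\le2\sigma^2(1+KC_\sigma^2)\,\mathbb E|\nabla H(X+\sigma G)|^2.\qquad\square$$

### Two estimates that are uniform in $p$

**Lemma 6.** Let $Y$ have a density and satisfy $\mathrm{LSI}(\kappa)$. Let $p\ge2$ and $b>0$. Suppose that $F$ is smooth and bounded, $\Psi$ is continuous and bounded, $|\nabla F|\le\Psi$, and
$$|F(y')-F(y)|\le e^{b|y'-y|^2/p}\,\Psi(y)\quad\text{for all }y,y'.$$
Then $\|F(Y)-\mathbb EF(Y)\|_p\le(\sqrt\kappa+2b\kappa+1)\|\Psi(Y)\|_p$.

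*Proof.* Bobkov, Gentil and Ledoux [9, Theorem 2.1] proved that $\mathrm{LSI}(\kappa)$ implies, for bounded measurable $u$ and $a,t>0$,
$$\|e^{Q_tu(Y)}\|_{a+t/\kappa}\le\|e^{u(Y)}\|_a,\qquad Q_tu(y')=\inf_y\Big\{u(y)+\frac{|y'-y|^2}{2t}\Big\}.$$
Assume $\mathbb EF(Y)=0$. Take $t=p/(2b)$ and $u=\log(|F|+\Psi+\eta)$ with $\eta>0$. The hypothesis gives $|F|\le e^{Q_tu}$. Letting $\eta\to0$, we obtain for $2\le a\le p$
$$\|F(Y)\|_{a+p/(2b\kappa)}\le\|F(Y)\|_a+\|\Psi(Y)\|_p .$$
Start from $a=2$, where the Poincaré inequality gives $\|F(Y)\|_2\le\sqrt\kappa\|\Psi(Y)\|_p$. After at most $\lceil2b\kappa\rceil$ steps the exponent is at least $p$. $\square$

Let $\pi_y(x)\propto e^{\langle y,x\rangle}$ be the product measure on the cube with mean $\tanh y$, taken coordinatewise.

**Lemma 7.** For $p\ge2$ and every $g$, we have $|\mathbb E_{\pi_z}g|\le e^{|z-y|^2/p}\|g\|_{L^p(\pi_y)}$.

*Proof.* Let $p'=p/(p-1)$, $u=z-y$ and $\Lambda(y)=\sum_i\log\cosh y_i$. Since $\nabla^2\Lambda\preceq I$, Taylor expansion at $z$ gives
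$$\log\mathbb E_{\pi_y}(\pi_z/\pi_y)^{p'}=\Lambda(z+(p'-1)u)+(p'-1)\Lambda(z-u)-p'\Lambda(z)\le\tfrac12p'(p'-1)|u|^2 .$$
Apply Hölder's inequality and use $(p'-1)/2\le1/p$. $\square$

If $|u|_\infty\le1/2$, then $u=\tanh z$ with $|z|^2\le2|u|^2$. Lemma 7 in dimension $kn$, with $y=0$, therefore gives for every $k$-tensor $A$
$$|\langle A,u^{\otimes k}\rangle|\le e^{2k|u|^2/p}\|A\|_{\varepsilon,p}\qquad(|u|_\infty\le1/2).\tag{8}$$

## 3. Reduction to product measures

Let $\mu$ be an Ising model satisfying $\mathrm{HT}(K)$ and $\|J\|\le L$. Put $\ell=2L+1$ and $M=J+(L+1)I$, so that $I\preceq M\preceq\ell I$. The Hubbard–Stratonovich field is
$$\phi=h+MX+M^{1/2}G .$$
The joint density of $(X,\phi)$ at $(x,y)$ is proportional to $\exp\big(\langle y,x\rangle-\frac12\langle M^{-1}(y-h),y-h\rangle\big)$. So, given $\phi$, the law of $X$ is $\pi_\phi$.

Let $\sigma^2=1/\ell$. Then $M^{-1}(\phi-h)$ has the law of $X+\sigma G$ plus an independent Gaussian vector with covariance $M^{-1}-\sigma^2I\preceq I$. By Lemma 5, $\phi$ satisfies $\mathrm{LSI}(\kappa)$ with $\kappa=\kappa(K,L)$.

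**Proposition 8.** For every $f$ and $p\ge2$,
$$\tfrac12\|f(X)-f(\tanh\phi)\|_p\le\|f(X)-\mathbb Ef(X)\|_p\le C(K,L)\,\|f(X)-f(\tanh\phi)\|_p .$$

*Proof.* Let $F(y)=\mathbb E_{\pi_y}f=f(\tanh y)$. The first inequality holds because $F(\phi)=\mathbb E[f(X)\mid\phi]$.

For the second, put $\Psi(y)=\|f-F(y)\|_{L^p(\pi_y)}$. Lemma 7, applied to $f-F(y)$, gives
$$|F(y')-F(y)|\le e^{|y'-y|^2/p}\Psi(y).$$
For a unit vector $u$, Cauchy–Schwarz gives $\langle\nabla F(y),u\rangle=\operatorname{Cov}_{\pi_y}(f,\langle u,\cdot\rangle)\le\Psi(y)$. By Lemma 6,
$$\|F(\phi)-\mathbb Ef(X)\|_p\le C\|\Psi(\phi)\|_p=C\|f(X)-F(\phi)\|_p .$$
The triangle inequality completes the proof. $\square$

## 4. Proof of Theorem 1

Constants in this section depend on $K,L,d$.

**Step 1: a randomly thinned gradient.** Given $\phi$, let $X,X',X''$ be independent with law $\pi_\phi$. Proposition 8, then (4) conditionally on $\phi$, and then symmetrization give
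$$\|f(X)-\mathbb Ef(X)\|_p\asymp\|\langle\nabla f(X),X'-X''\rangle\|_p=2\Big\|\sum_i\partial_if(X)\,\varepsilon_i\delta_i\Big\|_p.\tag{9}$$
Here, given $(X,\phi)$, the $\delta_i\in\{0,1\}$ are independent with means $s(\phi_i)$, where $s(t)=1/(2\cosh^2t)$. Since $|s'|\le2s$ and $s\le1/2$, both $\log s$ and $\log(1-s)$ are $2$-Lipschitz.

**Step 2: conditional probabilities of the $\delta_i$.** We claim that, with $B=2e^{8\ell}$,
$$B^{-1}s(h_i)\le\mathbb P(\delta_i=1\mid X,\delta_1,\dots,\delta_{i-1})\le B\,s(h_i).\tag{10}$$
Given $X=x$, the field $\phi$ has law $\gamma=N(b,M)$ with $b=h+Mx$. Conditioning also on $\delta_1,\dots,\delta_{i-1}$ changes this law to $\nu\propto e^\psi\gamma$, where $|\psi(y+u)-\psi(y)|\le2|u|_1$.

The width assumption gives $|Me_i|_1\le\ell$ and $|b_i-h_i|\le\ell$. For $\lambda=\pm2$, a Gaussian shift yields
$$\int e^{\lambda(y_i-b_i)+\psi(y)}d\gamma(y)=e^{2M_{ii}}\int e^{\psi(y+\lambda Me_i)}d\gamma(y)\le e^{6\ell}\int e^\psi d\gamma .$$
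Hence $\mathbb E_\nu e^{2|\phi_i-h_i|}\le B$, and by Jensen's inequality $\mathbb E_\nu e^{-2|\phi_i-h_i|}\ge B^{-1}$. The probability in (10) equals $\mathbb E_\nu s(\phi_i)$, and $\log s$ is $2$-Lipschitz, so (10) follows.

**Step 3: replacing the $\delta_i$ by independent variables.** For $q\in[0,1]^n$ let
$$S(a;q)=\Big\|\sum_ia_i\varepsilon_i\eta_i\Big\|_p,$$
where the $\eta_i$ are independent Bernoulli variables with means $q_i$. By (5), $\mathbb E_\varepsilon|\sum_ia_i\varepsilon_i\eta_i|^p$ increases in each $\eta_i$, so $S$ increases in $q$. For $D\ge1$, multiplying the $\eta_i$ by independent Bernoulli$(1/D)$ variables and using Jensen's inequality gives $S(a;q)\le D\,S(a;q/D)$. Thus
$$q\le Dq'\quad\Longrightarrow\quad S(a;q)\le D\,S(a;q').\tag{11}$$

Given $X$, generate $\delta_1,\dots,\delta_n$ successively from independent uniform variables. By (10), this places $\delta$ coordinatewise between two vectors with independent Bernoulli coordinates, of means $s(h_i)/B$ and $\min(1,Bs(h_i))$ respectively. By (11), the conditional $L^p$ norm of $\sum_ia_i\varepsilon_i\delta_i$ given $X$ is comparable to $S(a;(s(h_i))_i)$, uniformly in $a$.

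Given the other spins, the field acting on $X_i$ is within $L$ of $h_i$. So $\mathbb P(X_i=\pm1)$ is within a factor $e^{2L}$ of $e^{\pm h_i}/(2\cosh h_i)$. Consequently
$$q_i:=2\,\mathbb P(X_i=1)\,\mathbb P(X_i=-1)\asymp s(h_i).$$
By symmetrization, $\|\langle a,\xi\rangle\|_p\asymp S(a;q)$. Together with (9) and (11), this proves
$$\|f(X)-\mathbb Ef(X)\|_p\asymp\|\langle\nabla f(X),\xi\rangle\|_p,\qquad\xi\text{ independent of }X.\tag{12}$$

**Step 4: iteration.** Following the scheme of [4], we show by induction on $d$ that the left side of (12) is comparable to $\sum_{k=1}^d\|A_k\|_{\xi,p}$. The case $d=0$ is trivial.

For a fixed vector $z$, the function $g_z=\langle\nabla f,z\rangle$ is multilinear of degree at most $d-1$. By the induction hypothesis,
$$\|g_z(X)\|_p\asymp|\mathbb Eg_z(X)|+\|g_z(X)-\mathbb Eg_z(X)\|_p\asymp\sum_{k=0}^{d-1}\|\mathbb E\nabla^kg_z(X)\|_{\xi,p}.$$
Take the $L^p$ norm in $z$, distributed as $\xi$. The $k$-th term becomes $\|A_{k+1}\|_{\xi,p}$, so (12) closes the induction. Theorem 1 now follows from (3). $\square$

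## 5. Proof of Theorem 2

### The upper moment bound

Let $Y=X+G$ and $\theta=\mathbb E\tanh(1+G_1)>0$. Put $z(y)=\theta^{-1}\tanh y$ and $Z=z(Y)$. Given $X$, the coordinates of $Z$ are independent with means $X_i$. Hence $\mathbb E[g(Z)\mid X]=g(X)$ for every multilinear $g$. It follows that
$$\mathbb E\nabla^kf(Z)=A_k,\qquad\|f(X)-\mathbb Ef(X)\|_p\le\|f(Z)-\mathbb Ef(Z)\|_p.$$
By (3), it suffices to prove
$$\|f(Z)-\mathbb Ef(Z)\|_p\le C(K,d)\sum_{k=1}^d\|\mathbb E\nabla^kf(Z)\|_{\varepsilon,p}.\tag{13}$$

We use induction on $d$, the case $d=0$ being trivial. Put
$$F(y)=f(z(y)),\qquad\Psi(y)=\sum_{k=1}^d\frac{(4/\theta)^k}{k!}\|\nabla^kf(z(y))\|_{\varepsilon,p}.$$
Then $|\nabla F|\le\Psi$. For any $y,y'$, the vector $u=(\tanh y'-\tanh y)/4$ satisfies $|u|_\infty\le1/2$ and $|u|\le|y'-y|/4$. Taylor's formula and (8) give
$$|F(y')-F(y)|\le\sum_{k=1}^d\frac{(4/\theta)^k}{k!}\big|\langle\nabla^kf(z(y)),u^{\otimes k}\rangle\big|\le e^{d|y'-y|^2/p}\Psi(y).$$
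By Lemmas 5 and 6,
$$\|f(Z)-\mathbb Ef(Z)\|_p\le C\sum_{k=1}^d\|\langle\nabla^kf(Z),\varepsilon^1\otimes\dots\otimes\varepsilon^k\rangle\|_p .$$

For fixed signs, $g=\langle\nabla^kf,\varepsilon^1\otimes\dots\otimes\varepsilon^k\rangle$ is multilinear of degree at most $d-k$. By induction, $\|g(Z)\|_p\le C\sum_{j\ge0}\|\mathbb E\nabla^jg(Z)\|_{\varepsilon,p}$. Taking the $L^p$ norm over the fixed signs bounds the $k$-th term above by $C\sum_{j\ge0}\|A_{k+j}\|_{\varepsilon,p}$. This proves (13).

### The lower moment bound

Without a width bound, the proof of (10) is unavailable. We instead discard the coordinates where $\phi$ is large, and use the next lemma to control the loss. Its proof adapts the argument for Littlewood's mixed-norm inequality. For a $k$-linear form $Q$ on $\mathbb R^n$, let $\|Q\|_\infty$ be the supremum of $|Q|$ over $([-1,1]^n)^k$.

**Lemma 9.** Let $V$ be a bounded random vector with $|\mathbb EV_i|\le1$ for all $i$ and $\operatorname{Var}g(V)\le\mathbb E|\nabla g(V)|^2$ for all polynomials $g$. Then every $k$-linear form satisfies $|\mathbb EQ(V,\dots,V)|\le c_k\|Q\|_\infty$, where $c_k$ depends only on $k$.

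*Proof.* Iterating the Poincaré inequality gives $\operatorname{Var}g(V)\le\sum_{j\ge1}|\mathbb E\nabla^jg(V)|^2$ for every polynomial $g$.

We induct on $k$, with $c_0=1$. Put $g_i(x)=Q(e_i,x,\dots,x)$. Then
$$\mathbb EQ(V,\dots,V)=\mathbb EQ(\mathbb EV,V,\dots,V)+\sum_i\operatorname{Cov}(V_i,g_i(V)).$$
The first term is at most $c_{k-1}\|Q\|_\infty$ in absolute value. Since $\operatorname{Var}V_i\le1$, the absolute value of the second is at most
$$\sum_{j=1}^{k-1}\sum_i|\mathbb E\nabla^jg_i(V)|\le\sum_{j=1}^{k-1}3^j\,\mathbb E_\varepsilon\sum_i\big|\langle\mathbb E\nabla^jg_i(V),\varepsilon^1\otimes\dots\otimes\varepsilon^j\rangle\big|,$$
where we used (6).

Fix $\varepsilon^1,\dots,\varepsilon^j$, and choose a sign vector $\sigma$ that removes the absolute values. The sum over $i$ becomes a sum of at most $k^j$ terms $\mathbb EQ(\sigma,\dots)$. In each of them, $j$ of the remaining slots hold the fixed sign vectors and the other $k-1-j$ hold $V$. Each term is at most $c_{k-1-j}\|Q\|_\infty$. So $c_k=\sum_{j=0}^{k-1}(3k)^jc_{k-1-j}$ works. $\square$

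Now assume the hypotheses of Theorem 2(ii), and write $\Delta=\|f(X)-\mathbb Ef(X)\|_p$. Let $\phi$ and $\kappa$ be as in Section 3.

**Step 1: the fields are bounded in mean.** We have $\operatorname{Var}\phi_i\le\kappa$. If $b=\mathbb E\phi_i>0$, Chebyshev's inequality gives
$$v\le2(1-\mathbb EX_i)=2\,\mathbb E(1-\tanh\phi_i)\le4\,\mathbb P(\phi_i<b/2)+4e^{-b}\le16\kappa/b^2+4e^{-b}.$$
This bounds $b$, and the case $b<0$ is symmetric. So there is $D=D(K,L,v)\ge\sqrt\kappa$ with $\mathbb E|\phi_i|\le D$ for all $i$.

**Step 2: the top-degree tensor.** Choose $R=R(D,d)$ with $\sum_{k=1}^d\binom dkc_k(D/R)^k\le1/2$. Put
$$W_i=(1-|\phi_i|/R)_+,\qquad\tau=1-\tanh R,\qquad m=\tanh\phi .$$
Then $m+\tau W\circ\varepsilon\in[-1,1]^n$. Given $\phi$, sample $\varepsilon$ and then independent spins with means $m+\tau W\circ\varepsilon$. After averaging over $\varepsilon$, these spins have law $\pi_\phi$. Jensen's inequality gives, for fixed $\phi$,
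$$\|f(m+\tau W\circ\varepsilon)-\mathbb Ef(X)\|_{L^p(\varepsilon)}\le\|f-\mathbb Ef(X)\|_{L^p(\pi_\phi)}.$$
Since $\nabla^df=A_d$ is constant, (3) bounds the left side below by $C_d^{-1}\tau^d\|W^{\otimes d}\circ A_d\|_{\varepsilon,p}$. Averaging over $\phi$ gives
$$\mathbb E\|W^{\otimes d}\circ A_d\|_{\varepsilon,p}\le C\Delta.\tag{14}$$

Choose a linear functional $\lambda$ on $d$-tensors, of norm one with respect to $\|\cdot\|_{\varepsilon,p}$, such that $\lambda(A_d)=\|A_d\|_{\varepsilon,p}$. Put
$$Q(u^1,\dots,u^d)=\lambda\big((u^1\otimes\dots\otimes u^d)\circ A_d\big).$$
By (5), $\|Q\|_\infty=Q(\mathbf 1,\dots,\mathbf 1)=\|A_d\|_{\varepsilon,p}$.

We have $W=\mathbf 1-(D/R)V$ with $V_i=\min(|\phi_i|,R)/D$. The vector $V$ is a $(1/D)$-Lipschitz image of $\phi$, and $|\mathbb EV_i|\le1$, so Lemma 9 applies to it. Expanding multilinearly and using the choice of $R$,
$$\mathbb E\|W^{\otimes d}\circ A_d\|_{\varepsilon,p}\ge\mathbb EQ(W,\dots,W)\ge\tfrac12\|A_d\|_{\varepsilon,p}.$$
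With (14), this gives $\|A_d\|_{\varepsilon,p}\le C\Delta$.

**Step 3: lower degrees.** There is a multilinear $g$ with $\nabla^dg=A_d$ and $\mathbb E\nabla^kg(X)=0$ for $1\le k<d$. To construct it, start with the degree-$d$ part of $f$. Then, for $k=d-1,\dots,1$ in turn, subtract $\langle\mathbb E\nabla^kg(X),x^{\otimes k}\rangle/k!$ from the current $g$.

By the upper bound already proved,
$$\|g(X)-\mathbb Eg(X)\|_p\le C\|A_d\|_{\varepsilon,p}\le C\Delta.$$
So $f-g$ has degree at most $d-1$, the same tensors $A_1,\dots,A_{d-1}$ as $f$, and centered $L^p$ norm at most $C\Delta$. Induction on $d$ gives $\sum_k\|A_k\|_{\varepsilon,p}\le C\Delta$. By (3), this is the lower moment bound.

### From moments to tails

Suppose that bounded random variables $U$ and $V\not\equiv0$ satisfy $\|U\|_p\le a\|V\|_p$ and $\|V\|_{2p}\le b\|V\|_p$ for all $p\ge2$, where $b\ge2$. The Markov and Paley–Zygmund inequalities give
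$$\mathbb P(|U|>ab^3\|V\|_p)\le b^{-3p}\le\mathbb P(|V|>\tfrac12\|V\|_p).\tag{15}$$
It follows that $\mathbb P(|U|>2ab^3t)\le b^6\,\mathbb P(|V|>t)$ for all $t>0$:

- If $2t=\|V\|_p$ for some $p\ge2$, use (15).
- If $2t<\|V\|_2$, the right side is at least $1$, by (15) with $p=2$.
- If $2t\ge\|V\|_\infty$, the left side is zero.

By (6), this applies to $U=f(X)-\mathbb Ef(X)$ and $V=\tilde f(\varepsilon)$, which proves the tail bound in (i). In case (ii), the two-sided moment bound transfers the doubling property from $\tilde f(\varepsilon)$ to $f(X)-\mathbb Ef(X)$, so the roles can be exchanged. This proves Theorem 2.

Corollary 4 follows from Theorem 2, (2), (3), Markov's inequality and the second inequality in (15). $\square$

## 6. Proof of Theorem 3

By Proposition 8, it suffices to apply the following lemma conditionally on $\phi$. For uniform signs, a dimension-free inequality for each fixed $p$ is due to Talagrand [21], and the case $p=\infty$ is due to Wagner [22]. We need a constant independent of both $p$ and the bias.

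**Lemma 10.** Let $X\sim\pi_y$, $p\ge2$ and $N=\|\langle\nabla f(X),\varepsilon\rangle\|_p$. Then $\|f(X)-\mathbb Ef(X)\|_p\le33N$.

*Proof.* Let $m=\tanh y$ and $T_rf(x)=f(m+r(x-m))$. Then $P_t=T_{e^{-t}}$ is the reversible semigroup that resamples each coordinate at rate one. We bound $P_1f-\mathbb Ef$ and $f-P_1f$ separately.

*Large times.* We use a biased form of the identity of Ivanisvili, van Handel and Volberg [17]. Obtain $X'$ from $X$ by resampling each coordinate with probability $1-r$, and put
$$\eta=X-\mathbb E[X\mid X']=X-m-r(X'-m).$$
Given $X$, the variable $\eta_i$ has mean $(1-r^2)(X_i-m_i)$ and is independent of $\partial_if(X')$. Therefore
$$\frac d{dr}T_rf(X)=\frac1{1-r^2}\,\mathbb E\big[\langle\nabla f(X'),\eta\rangle\mid X\big].$$
Given $X'$, the $\eta_i$ are independent and centered, and each lies in an interval of length $2$. Symmetrization and (5) give $\|\langle\nabla f(X'),\eta\rangle\|_p\le2N$. Hence
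$$\|P_1f-\mathbb Ef\|_p\le\int_0^{1/e}\frac{2N\,dr}{1-r^2}\le N .$$

*Small times.* Let $c_i(x)=\mathbb P(X_i=-x_i)$. By reversibility, the Dirichlet form of $P_t$ can be written as
$$\mathcal E(f,g)=\mathbb E\sum_ic_i(X)\,\big(f(X)-f(X^i)\big)\big(g(X)-g(X^i)\big)_+ .$$
Let $q=p/(p-1)\in(1,2]$, and take $g>0$ with $\|g\|_q=1$. Put
$$g_t=P_tg,\qquad V_{t,i}(x)=c_i(x)\big(g_t(x)-g_t(x^i)\big)_+.$$
Then $0\le V_{t,i}\le g_t$ and $\|g_t\|_q\le1$.

By (8) and homogeneity, $|\langle a,u\rangle|\le4\|a\|_{\varepsilon,p}\max(|u|_\infty,|u|/\sqrt p)$ for all vectors $a,u$. Since $f(x)-f(x^i)=2x_i\partial_if(x)$, Hölder's inequality gives
$$|\mathcal E(f,g_t)|\le8N\Big(1+p^{-1/2}\big\||V_t|\big\|_q\Big).\tag{16}$$

For $a\ge b>0$, concavity gives $a^{q-1}-b^{q-1}\ge(q-1)a^{q-2}(a-b)$. Using also $c_i\le1$, we get
$$-\frac d{dt}\mathbb Eg_t^q=q\,\mathcal E(g_t^{q-1},g_t)\ge q(q-1)\,\mathbb E\big[g_t^{q-2}|V_t|^2\big]\ge\frac1p\big\||V_t|\big\|_q^2 .$$
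The last step uses $q(q-1)\ge1/p$ and Hölder's inequality in the form $\||V_t|\|_q^2\le\mathbb E[g_t^{q-2}|V_t|^2]\,\|g_t\|_q^{2-q}$.

Thus $\int_0^1\||V_t|\|_q^2\,dt\le p$. By (16) and Cauchy–Schwarz,
$$\big|\mathbb E[g\,(f-P_1f)]\big|=\Big|\int_0^1\mathcal E(f,g_t)\,dt\Big|\le16N .$$
By duality, the positive and negative parts of $f-P_1f$ each have $L^p$ norm at most $16N$. Adding the large-time bound gives $33N$. $\square$
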